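\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{ingredient}{Ingredient}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\QED\par\medskip}

\title{Fano 3-folds of index 2, counted by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown and Suzuki showed by computer enumeration that Fano 3-folds of index~2
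have at most 1492 Hilbert series, at most 1413 in the stable case, and that 36
of these occur in codimension $\le3$. We prove this without a computer. The
Atiyah extension of the tangent sheaf is semistable, so that
$(-K_X)^3\le\frac83(-K_Xc_2(X))$. This leaves enough room to replace the
enumeration by two short tables, which give the bound 1401. The nonvanishing of
$H^0(X,-K_X)$ and the sharp bound $(-K_X)^3\ge8/165$ take a few more lines.
\end{abstract}

\section{Introduction}

The ground field is $\C$. We write $\sim$ for linear equivalence of Weil
divisors and $h^0(D)$ for $\dim H^0(X,\Oh_X(D))$.

\begin{definition}
A {\em Fano 3-fold} is a normal projective 3-fold $X$ of Picard number~$1$,
with $\Q$-factorial terminal singularities and $-K_X$ ample. It has
{\em index~$2$} if $-K_X\sim2A$ for a Weil divisor $A$ that generates the group
of Weil divisors modulo numerical equivalence.
\end{definition}
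This is the setting of the proof in Brown and Suzuki \cite{BS}, and the form in
which Prokhorov and Reid \cite[\S1.2]{PR} state their theorem. (The definition
in \cite{BS} only asks that multiples of $-K_X$ and $2A$ be linearly
equivalent, but the argument there needs $-K_X\sim2A$ to exclude points of even
index. The other case is treated by Khrabrov \cite{Kh}, and is not considered
here.) Torsion in the class group is allowed.

The {\em Hilbert series} of $X,A$ is $\sum h^0(nA)t^n$, the Hilbert series of
the ring $R(X,A)=\bigoplus_{n\ge0}H^0(X,\Oh_X(nA))$. If this ring needs $4+e$
generators, then $X,A$ has {\em codimension}~$e$. As in \cite{BS}, we call $X$
{\em stable} when $(-K_X)^3\le3(-K_Xc_2(X))$.

The main theorem of \cite{BS} says that at most 1492 Hilbert series occur in
index~2, that at most 1413 occur for stable $X$, and that 36 are realised by
stable $X$ of codimension $\le3$. It is contained in the following.
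\begin{thm}
\label{thm!main}
Every Fano 3-fold of index~$2$ is stable, and these 3-folds have at most
$1401$ different Hilbert series. At least $36$ of the series are realised in
codimension $\le3$.
\end{thm}

The proof in \cite{BS} takes the inequality
$(-K_X)^3\le\frac{16}5(-K_Xc_2(X))$ from Kawamata's analysis of unstable
tangent sheaves \cite{Ka2}, and has Magma list all baskets and degrees that
satisfy it. We know of no earlier proof that avoids this enumeration. We keep
the plan of counting baskets and degrees, but begin from a better inequality,
which has a short direct proof.
\begin{thm}
\label{thm!ineq}
A Fano 3-fold of index~$2$ satisfies $(-K_X)^3\le\frac83(-K_Xc_2(X))$.
\end{thm}
With this constant an estimate can take the place of an exact count. The points
of index~3 are dealt with all at once, and what remains is the arithmetic
displayed in Tables~\ref{tab!small} and~\ref{tab!large}.

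The ideas behind Theorem~\ref{thm!ineq} have the following sources. H.~Liu and
J.~Liu \cite{LL1,LL2} proved that every Fano 3-fold is stable. Our
Lemmas~\ref{lem!sub} and~\ref{lem!quot} are special cases of
\cite[Propositions 3.8 and 3.6]{LL1}. We reprove them without the theory of
foliations, the first by the method that Mori--Sumihiro \cite{MS} and Wahl
\cite{Wa} use for vector fields vanishing on an ample divisor. The use of the
extension of the tangent sheaf by $\Oh_X$ goes back to Tian \cite{Ti}, and the
way we deduce its semistability is that of Wu \cite[Theorem~A]{Wu} for
nonsingular Fano varieties. The closest result is H.~Liu's \cite{Li}, which
applies the same extension to Fano varieties with canonical singularities and
obtains the constant~3 for 3-folds of index~2.

The two consequences announced in the abstract of \cite{BS} also come without a
list.
\begin{thm}
\label{thm!cor}
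A Fano 3-fold of index~$2$ has $h^0(-K_X)>4A^3>0$ and $A^3\ge1/165$. The
value $1/165$ is attained.
\end{thm}

The number 1401 is only an upper bound, even for the solutions of our numerical
conditions, and we do not try to decide which solutions come from varieties.

Section~\ref{sec!examples} illustrates the count. Section~\ref{sec!series}
establishes its two ingredients and carries it out. Section~\ref{sec!models}
verifies the 36 examples of \cite{BS}.

\section{Examples}
\label{sec!examples}

A point of the basket of $X$ has type $\frac1r(1,-1,2b)$, with $r$ odd and $b$
prime to $r$. We may take $0<b<r/2$, and we write $[r,b]$ for the point. (It is
$\frac1r(a,-a,2)$ with $ab\equiv\pm1$ mod~$r$.) We show in
section~\ref{sec!series} that the Hilbert series depends only on the basket and
$A^3$, and that
\begin{equation}
\label{eq!two}
A^3\equiv\sum\frac{b(r-b)}{2r}\pmod\Z,
\qquad
0<3A^3\le24-\sum\Bigl(r-\frac1r\Bigr),
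\end{equation}
with both sums over the basket. We use no other condition.

\paragraph{Points of index 3 only}
For the basket $k\times[3,1]$, the conditions are $A^3\equiv k/3$ and
$0<A^3\le8-8k/9$. As $k$ runs from 0 to 8, the number of solutions is
\begin{equation}
\label{eq!39}
8+7+6+5+5+3+2+2+1=39.
\end{equation}
The nonsingular del Pezzo 3-folds are among those with $k=0$.

\paragraph{Adding points of index 3 to a basket}
For $\{[5,1],[11,4]\}$ together with $k\times[3,1]$, they are
\[
A^3\equiv\frac{37}{55}+\frac k3,\qquad 0<A^3\le\frac{152}{55}-\frac{8k}9.
\]
There are $3+2+1$ solutions, with $k=0,1,2$. One of them is $k=1$,
$A^3=1/165$, realised by $X_{38}\subset\PP(2,3,5,11,19)$. Since the residue of
$A^3$ moves by a third at each step, the total hardly depends on the starting
residue $37/55$: whatever that residue is, there are at most 7 solutions. This
is why many baskets need not be looked at individually.

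\section{Bounding the number of Hilbert series}
\label{sec!series}

\begin{notn}
Throughout this section $X,A$ is a Fano 3-fold of index~$2$ with basket $\cB$,
and $U$ is its nonsingular locus, the complement of a finite set. The
{\em degree} $\deg D$ of a Weil divisor is the integer $d$ for which $D$ is
numerically equivalent to $dA$. The degree of a torsion free sheaf is that of
its determinant. We set
\[
\sigma(\cB)=\sum_\cB\Bigl(r-\frac1r\Bigr)
\quad\text{and}\quad
F_r(j)=\frac{\bar\jmath\,(r-\bar\jmath)}{2r},
\]
where $\bar\jmath\in[0,r-1]$ is the residue of $j$ mod $r$.
\end{notn}

Each $\Oh_X(D)$ is Cohen--Macaulay \cite[Corollary~5.25]{KM}, and
Kawamata--Viehweg vanishing gives $\chi(D)=h^0(D)$ when $\deg D\ge-1$. The same
vanishing and Serre duality show that, for every Weil divisor $D$,
\begin{equation}
\label{eq!van}
H^1(U,\Oh_U(D))=H^1(X,\Oh_X(D))=0,\qquad H^2(X,\Oh_X(D))=0.
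\end{equation}

\subsection{Riemann--Roch as a recursion}

Near each point of $X$, a Weil divisor $D$ is linearly equivalent to a multiple
$iK_X$ with $i\ge0$ \cite[Corollary~5.2]{Ka1}. For $D=A$ this gives
$2i\equiv-1$ modulo the index of the point. Hence all indices in $\cB$ are odd,
and we may write its points as $[r,b]$. Reid's formula
\cite[Theorem~10.2]{YPG} reads
\[
\chi(D)=1+\frac{D(D-K_X)(2D-K_X)}{12}+\frac{Dc_2(X)}{12}
+\sum_\cB\sum_{j=0}^{i-1}\Bigl(F_r(2bj)-\frac{r^2-1}{12r}\Bigr).
\]
The inner sum depends only on $i$ mod $r$. For $D=nA$ we have $2i\equiv-n$, and
passing to $D+K_X\sim(n-2)A$ replaces $i$ by $i+1$. Therefore
\[
\chi(nA)-\chi((n-2)A)
=n^2A^3+\frac{2Ac_2(X)+\sigma(\cB)}{12}-\sum_\cB F_r(nb).
\]
At $n=0$ the left side is $\chi(\Oh_X)-\chi(K_X)=2$, so we recover the familiar
identity $2Ac_2(X)=24-\sigma(\cB)$. Substituting it back gives:
\begin{ingredient}[Hilbert function]
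\label{ing!rr}
For all $n\ge1$,
\[
h^0(nA)-h^0((n-2)A)=n^2A^3+2-\sum_\cB F_r(nb).
\]
So $\cB$ and $A^3$ determine the Hilbert series, and the case $n=1$ is the
congruence in \eqref{eq!two}.
\end{ingredient}

\subsection{The bound on the degree}

A line bundle $\Oh_U(D)$ has an Atiyah sequence
\[
0\to\Oh_U\to\E_D\to T_U\to0,
\]
in which $\E_D$ is the sheaf of differential operators of order $\le1$ on
$\Oh_U(D)$. These operators act on every $\Oh_U(nD)$ by the Leibniz rule. A
splitting of the sequence is a connection on $\Oh_U(D)$.

\begin{lemma}
\label{lem!sub}
If there is a nonzero map $\Oh_U(D)\to T_U$, then $\deg D\le0$.
\end{lemma}
\begin{pf}
Suppose that $\deg D\ge1$. Since $H^1(U,\Oh_U(-D))=0$, the map lifts to
$\psi\colon\Oh_U(D)\to\E_D$. For a local generator $e$ of $\Oh_U(D)$, put
$\delta f=\psi(e)(f)/e$. This does not depend on $e$, and defines a derivation
$\delta$ of $R(X,D)$ that lowers degrees by~1. It is locally nilpotent, so
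$\exp(s\delta)$ is a ring automorphism for each $s\in\C$.

Embed $X$ by a basis $f_0,\dots,f_l$ of $H^0(X,mD)$, with $mD$ very ample. For
a general point $p\in U$, trivialise the fibre of $\Oh_U(D)$ at $p$ and consider
\[
s\mapsto\bigl((\exp(s\delta)f_0)(p):\dots:(\exp(s\delta)f_l)(p)\bigr).
\]
This map lands in $X$. It is not constant, because its derivative at $s=0$ is
the given vector field at $p$. Its entries are polynomials in $s$ of degree
$\le m$, so it parametrises a rational curve $\Gamma$ through $p$ with
$D\Gamma\le1$. The coefficients $\delta^mf_i/m!$ of $s^m$ lie in
$H^0(X,\Oh_X)=\C$, and so do not depend on $p$. If they all vanish, then
$D\Gamma<1$. If not, they are the coordinates of a point $P$ that lies on every
$\Gamma$. Since $A\Gamma\le D\Gamma$, we have
\begin{equation}
\label{eq!alt}
-K_X\Gamma<2,\quad\text{or}\quad -K_X\Gamma\le2\text{ and }P\in\Gamma.
\end{equation}

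Take a resolution $\pi\colon Y\to X$, with $\pi^{-1}(P)$ a divisor in the second
case. As $X$ is terminal, $K_Y=\pi^*K_X+\Delta$, where $\Delta$ is effective
and contains every exceptional divisor. For very general $p$, the birational
transform $\Gamma'$ is a free rational curve \cite[II.3.11]{Ko}, so
$-K_Y\Gamma'\ge2$. Thus $-K_X\Gamma\ge2+\Delta\Gamma'\ge2$, and
$\Delta\Gamma'>0$ in the second case. This contradicts \eqref{eq!alt}.
\end{pf}

\begin{lemma}
\label{lem!quot}
If there is a nonzero map $T_U\to\Oh_U(D)$, then $\deg D\ge1$.
\end{lemma}
\begin{pf}
Suppose that $\deg D\le0$, and let $H$ be a general very ample divisor on $X$.
It is a nonsingular surface in $U$. The map is a section of $\Omega^1_U(D)$, and
as $\Oh_H(D-H)$ has no sections, the conormal sequence shows that
$H^0(\Omega^1_H(D))\ne0$. If $\deg D<0$, this contradicts Akizuki--Nakano
vanishing. If $\deg D=0$, then $\Oh_H(D)$ is unitary flat, and Hodge symmetry
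gives $H^1(\Oh_H(-D))\ne0$. But this group lies between $H^1(\Oh_X(-D))$ and
$H^2(\Oh_X(-D-H))$, which vanish by \eqref{eq!van}.
\end{pf}

\paragraph{Proof of Theorem~\ref{thm!ineq}}
The bundle $\E_A$ has rank~4 and degree~2. We claim that it is slope
semistable, that is, $\deg\F\le\frac12\rank\F$ for every subsheaf $\F$ of rank
1, 2 or~3. Let $\G$ be the image of $\F$ in $T_U$. The kernel of $\F\to\G$ lies
in $\Oh_U$, so $\deg\F\le\deg\G$.
\begin{itemize}
\item If $\rank\G\le1$, then $\deg\G\le0$ by Lemma~\ref{lem!sub}.
\item If $\rank\G=2$, then $\deg\G\le1$ by Lemma~\ref{lem!quot}, applied to the
double dual of $T_U/\G$.
\item If $\rank\G=3$, then $\F\cong\G$, and $\deg\G\le1$ unless $\G=T_U$ outside
codimension~2. In that event $\Oh_U(A)$ has a connection outside codimension~2.
This is impossible, since a line bundle with a connection on a complete curve
has degree~0.
\end{itemize}
This proves the claim. By Flenner's theorem \cite[Theorem~7.1.1]{HL}, the
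reflexive extension of $\E_A$ to $X$ stays semistable on a general member $H$ of
a large multiple of $A$. This $H$ is a nonsingular surface in $U$, and on it
Bogomolov's inequality \cite[Theorem~3.4.1]{HL} for rank~4 says that
$8c_2\ge3c_1^2$. As $\E_A$ has the Chern classes of $T_U$, we obtain
$8Ac_2(X)\ge3AK_X^2$. \QED

\medskip
In particular $X$ is stable. Since $2Ac_2(X)=24-\sigma(\cB)$, we also have the
rest of \eqref{eq!two}:
\begin{ingredient}[Degree bound]
\label{ing!deg}
$0<3A^3\le24-\sigma(\cB)$.
\end{ingredient}

\subsection{Proofs of Theorems~\ref{thm!main} and~\ref{thm!cor}}

We bound the number of pairs $\cB,A^3$ that satisfy \eqref{eq!two}. Write
$\cB=\cC\cup k\times[3,1]$, where $\cC$ has no point of index~3, and call $\cC$
the {\em core}. Let $w=24-\sigma(\cC)$, and let $u\in(0,1]$ be congruent to
$\sum_\cC F_r(b)$ mod~$\Z$. Then \eqref{eq!two} becomes
\begin{equation}
\label{eq!core}
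A^3\equiv u+\frac k3\pmod\Z,\qquad 0<3A^3\le w-\frac{8k}3.
\end{equation}
Let $N(\cC)$ be the number of solutions $k,A^3$. We must show that
$\sum N(\cC)\le1401$.

Since $r-1/r\ge24r/25$ for $r\ge5$, the indices of a core add up to at most 24.
So they form a partition of some $\nu\le24$ into odd parts $\ge5$. There are 46
such partitions, and each appears once in Table~\ref{tab!small} or
Table~\ref{tab!large}, in order of~$\nu$. There are $\varphi(r)/2$ points
$[r,b]$ of index $r$, where $\varphi$ is Euler's function. A part $r^m$ of the
partition can therefore be filled in $\binom{\varphi(r)/2+m-1}{m}$ ways.

\paragraph{Cores for which an estimate is enough}
Write $3u=\theta+i$, with $0<\theta\le1$ and $i\in\{0,1,2\}$. A solution of
\eqref{eq!core} has $3A^3=\theta+j$ for an integer $j\ge0$ with
\[
j\equiv i+k\pmod3\qquad\text{and}\qquad3j+8k<3w.
\]
Here are the values $\le57$ of $3j+8k$ for $j,k\ge0$ and $j\equiv i+k$. Within
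a row, each value comes from just one pair $j,k$.
\begin{center}
\small
\begin{tabular}{l|p{11cm}}
$i=0$ & 0, 9, 11, 18, 20, 22, 24, 27, 29, 31, 33, 35, 36, 38, 40, 42, 44, 45,
46, 47, 48, 49, 51, 53, 54, 55, 56, 57\\
\hline
$i=1$ & 3, 12, 14, 16, 21, 23, 25, 27, 30, 32, 34, 36, 38, 39, 40, 41, 43, 45,
47, 48, 49, 50, 51, 52, 54, 56, 57\\
\hline
$i=2$ & 6, 8, 15, 17, 19, 24, 26, 28, 30, 32, 33, 35, 37, 39, 41, 42, 43, 44,
46, 48, 50, 51, 52, 53, 54, 55, 56, 57
\end{tabular}
\end{center}
Let $M(z)$ be the largest number of entries $\le z$ in any one row. Then
$N(\cC)\le M(z)$ whenever $3w\le z+1\le58$. This bound depends only on the
indices of $\cC$, since $3w=72-3\nu+\sum3/r$. Table~\ref{tab!small} applies it,
using \eqref{eq!39} for the empty core. The total is 1186.

\begin{table}[ht]
\[
\small
\begin{array}{rlrrrr}
\nu&\text{indices}&\text{cores}&z&M(z)&\text{bound}\\
\hline\hline
0&\text{none}&1&&&39\\
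5&(5)&2&57&28&56\\
7&(7)&3&51&23&69\\
9&(9)&3&45&18&54\\
10&(5^2)&3&43&17&51\\
11&(11)&5&39&14&70\\
12&(5,7)&6&37&13&78\\
13&(13)&6&33&11&66\\
14&(5,9),\ (7^2)&6+6&30&9&108\\
15&(15),\ (5^3)&4+4&28&8&64\\
16&(5,11),\ (7,9)&10+9&24&7&133\\
17&(17)&8&21&5&40\\
17&(5^2,7)&9&22&6&54\\
18&(5,13),\ (7,11),\ (9^2)&12+15+6&18&4&132\\
19&(19)&9&15&3&27\\
19&(5^2,9),\ (5,7^2)&9+12&16&4&84\\
22&(5,17),\ (7,15),\ (9,13),\ (11^2)&16+12+18+15&6&1&61\\
\hline
&&&&\text{total}&1186
\end{array}
\]
\caption{Cores bounded by $M(z)$\label{tab!small}}
\end{table}

\paragraph{The remaining cores}
For these we compute $u$. A point $[r,b]$ contributes $v/r$, where $v$ is the
residue of $b(r-b)/2$ mod $r$. As $b$ varies, $v$ takes the following values.
\[
\small
\begin{array}{r|l@{\qquad}r|l}
r&v&r&v\\
\hline
5&2,3&15&7,7,13,13\\
7&3,5,6&17&1,2,4,8,9,13,15,16\\
9&1,4,7&19&1,4,5,6,7,9,11,16,17\\
11&1,3,4,5,9&21&10,10,13,13,19,19\\
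13&2,5,6,7,8,11&23&5,7,10,11,14,15,17,19,20,21,22
\end{array}
\]
(The rows $r=11,17,19$ are the nonzero squares, and the rows $r=5,7,13,23$ are
the nonsquares.) Let $L$ be the least common multiple of the indices of $\cC$,
and put $x=Lu\equiv\sum(L/r)v$ mod~$L$.

All remaining cores have $\nu\ge20$, so $w\le24/5$ and $k\le1$. If $k=0$, then
$LA^3$ is an integer congruent to $x$ mod $L$. If $k=1$, the same holds for
$L(A^3+\frac23)$. By \eqref{eq!core}, these integers lie respectively in
\[
I_0=\Bigl(0,\ \frac{Lw}3\Bigr]
\qquad\text{and}\qquad
I_1=\Bigl(\frac{2L}3,\ \frac{Lw}3-\frac{2L}9\Bigr].
\]
Table~\ref{tab!large} gives the values of $x$, one for each core, together with
the integers in $I_0$ and $I_1$ and the resulting count.

For instance, for the indices $(7,13)$ we have $x\equiv13v+7v'$ mod 91 and
$w=4+\frac{20}{91}$. The interval $I_0$ contains all 18 values $x$, and also
$x+91$ for the ten values $x\le37$. The interval $I_1$ contains five values $x$,
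and also $x+91$ for $x=1,4,9,16$.

In the last seven rows it is quicker to describe $x$ by the Chinese remainder
theorem. Thus for $(5,19)$ the number $x=19v+5v'$ is $\pm2$ mod 5 and a square
mod 19, and the only such number in $I_0$ is~7. The solutions in the last two
rows are $x=2,8$ and $x=2,3,5,8$.

\begin{table}[p]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlrp{5.3cm}ccr}
$\nu$&indices&$L$&values of $x$&$I_0$&$I_1$&count\\
\hline\hline
20&$5^4$&5&1, 2, 3, 4, 5&1--8&4--6&$8+3$\\
&$5,15$&15&1, 4, 7, 13, twice each&1--21&11--18&$12+4$\\
&$7,13$&91&1, 4, 9, 16, 22, 23, 25, 29, 30, 36, 43, 51, 53, 64, 74, 79, 81, 88
 &1--128&61--107&$28+9$\\
&$9,11$&99&5, 14, 20, 23, 26, 38, 47, 53, 56, 59, 71, 80, 86, 89, 92
 &1--138&67--116&$21+7$\\
\hline
21&$21$&21&10, 13, 19, twice each&1--21&15--16&$6+0$\\
&$5^2,11$&55&1, 4, 5, 9, 14, 15, 16, 20, 25, 26, 31, 34, 36, 45, 49
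 &1--64&37--51&$19+2$\\
&$5,7,9$&315&11, 29, 44, 71, 74, 86, 116, 134, 149, 176, 179, 191, 221, 239,
 254, 281, 284, 296&1--362&211--292&$21+5$\\
&$7^3$&7&1, 1, 2, 2, 3, 4, 4, 5, 6, 7&1--8&5--6&$12+2$\\
\hline
22&$5^3,7$&35&1, 2, 4, 8, 9, 11, 16, 18, 22, 23, 29, 32&1--32&24&$12+0$\\
\hline
23&$23$&23&5, 7, 10, 11, 14, 15, 17, 19, 20, 21, 22&1--8&&2\\
&$5^2,13$&65&3, 10, 12, 17, 22, 23, 25, 27, 30, 35, 38, 40, 42, 43, 48, 53, 55,
 62&1--32&&9\\
&$5,7,11$&385&29, 39, 46, 51, 74, 79, 106, 109, 116, 134, 149, 151, 156, 184,
 186, 204, 211, 219, 226, 239, 249, 261, 274, 281, 296, 316, 326, 351, 354, 359
 &1--184&&14\\
&$5,9^2$&45&7, 13, 22, 28, 37, 43, twice each&1--21&&4\\
&$7^2,9$&63&1 mod 3, prime to 7&1--29&&8\\
\hline
24&$5,19$&95&$\pm2$ mod 5, square mod 19&1--8&&1\\
&$7,17$&119&square mod 7, nonsquare mod 17&1--8&&0\\
&$9,15$&45&2 mod 3, $\pm1$ mod 5, twice each&1--2&&0\\
&$11,13$&143&nonsquare mod 11, square mod 13&1--8&&0\\
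&$5^3,9$&45&2 mod 3, prime to 5&1--10&&2\\
&$5^2,7^2$&35&0 or $\pm2$ mod 5, prime to 7&1--8&&4\\
\hline
&&&&&total&215
\end{tabular}
\caption{The remaining cores. Squares are nonzero, and $I_1$ is empty for
$\nu\ge23$.\label{tab!large}}
\end{table}

Altogether there are at most $1186+215=1401$ Hilbert series. This proves
Theorem~\ref{thm!main}, apart from the examples, which are in
section~\ref{sec!models}.

\paragraph{Anticanonical sections}
For odd $r$ we have $F_r(j)\le(r^2-1)/8r$. Ingredient~\ref{ing!rr} with $n=2$
and Ingredient~\ref{ing!deg} now give
\[
h^0(-K_X)\ge4A^3+3-\sigma(\cB)/8>4A^3.
\]

\paragraph{The smallest degree}
Now let $L$ be the least common multiple of all the indices in $\cB$. By
\eqref{eq!two}, $LA^3$ is a positive integer, so we may assume that $L>165$. As
$\sigma(\cB)<24$, the set of indices is then one of the following, and only 3
can be repeated. The last column is read from the values of $v$ above.
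\[
\begin{array}{lcl}
\text{indices}&L&LA^3\\
\hline
3,5,13&195&\pm2\text{ mod }5\\
3,7,11&231&\text{nonsquare mod }11\\
3,7,13&273&\text{nonsquare mod }7\\
5,7,9\text{ or }3,5,7,9&315&2\text{ mod }3\\
5,7,11&385&\pm1\text{ mod }5,\text{ nonsquare mod }11
\end{array}
\]
So $LA^3\ge2$ in every row and $LA^3\ge3$ in the last, whence $A^3>1/165$. The
hypersurface $X_{38}$ of section~\ref{sec!models} has $A^3=1/165$. This proves
Theorem~\ref{thm!cor}.

\section{Constructing the 36 Fano 3-folds}
\label{sec!models}

The families are those of \cite{BS}. They are stable by Theorem~\ref{thm!ineq}
once we know that they are Fano 3-folds of index~2. Three are classical
\cite{IP}: the nonsingular cubic in $\PP^4$, the intersection of two quadrics in
$\PP^5$, and the linear section of $\Gr(2,5)$ in $\PP^6$. One argument covers 32
of the others.

\subsection{Extensions of K3 surfaces}

The families in Table~\ref{tab!k3} are taken from the lists of Reid and
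Iano-Fletcher \cite[13.3 and 13.8]{IF}. The general member $S$ of each is a
quasismooth K3 surface, whose only points with nontrivial isotropy are Du Val
points $\frac1r(a,-a)$. (This is a check on monomials
\cite[Theorems 8.1 and 8.7]{IF}; the completeness of the lists plays no part.)
In each case the degrees are even and have the same sum as the weights. The
hypersurfaces have only odd weights. The others have exactly one even weight,
and it divides one of the degrees.

\begin{table}[ht]
\[
\small
\begin{array}{ll|ll|ll}
\text{degrees}&\text{weights}&\text{degrees}&\text{weights}&
\text{degrees}&\text{weights}\\
\hline\hline
4&1,1,1,1&6,6&1,2,3,3,3&10,12&2,3,5,5,7\\
6&1,1,1,3&6,8&1,2,3,3,5&10,14&2,3,5,7,7\\
10&1,1,3,5&6,10&1,2,3,5,5&12,14&2,3,5,7,9\\
18&1,3,5,9&8,10&1,2,3,5,7&14,18&2,3,7,9,11\\
22&1,3,7,11&10,14&1,2,5,7,9&18,22&2,5,9,11,13\\
26&1,5,7,13&8,10&1,3,4,5,5&10,12&3,3,4,5,7\\
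38&3,5,11,19&8,12&1,3,4,5,7&12,14&3,4,5,7,7\\
4,4&1,1,1,2,3&10,12&1,3,4,5,9&14,16&3,4,5,7,11\\
4,6&1,1,2,3,3&12,14&1,3,4,7,11&18,20&4,5,7,9,13\\
6,6&1,1,2,3,5&10,12&1,3,5,6,7&18,20&5,6,7,9,11\\
6,8&1,1,3,4,5&14,16&1,5,7,8,9&&\\
\hline
\end{array}
\]
\caption{32 families of K3 surfaces\label{tab!k3}}
\end{table}

Adjoin a variable $y$ of weight~2, and let $X$ be a general complete
intersection of the same degrees, so that $S=X\cap\{y=0\}$. Then $X$ is
quasismooth along $S$ because $S$ is. It is quasismooth elsewhere by Bertini's
theorem, since a power of $y$ is available in each equation.

No point of $X$ has isotropy of even order. Indeed, there are as many variables
of even weight as equations, and by the divisibility just noted the general
equations have no common zero in these variables. So every point with
nontrivial isotropy lies on $S$, and has type $\frac1r(a,-a,2)$ with $r$ odd.
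Such a point is terminal.

The coordinate ring of $X$ is a 4-dimensional complete intersection with an
isolated singularity. It is factorial, by Grothendieck's theorem that a complete
intersection which is regular in codimension $\le3$ is factorial
\cite[XI, 3.14]{SGA}. Hence the class group of $X$ is generated by
$A=\Oh_X(1)$, and the ring is $R(X,A)$. Adjunction gives $-K_X\sim2A$. Thus $X$
is a Fano 3-fold of index~2 and codimension $\le2$.

\subsection{A singular model in codimension 3}

Let $W\subset\PP(1^3,2^6,3)$ be defined by the Pfaffians of a generic skew
$5\times5$ matrix $(m_{ij})$. Here $m_{ij}$ has weight 1 for $i<j\le3$ and
weight 2 for $i\le3<j$, and $m_{45}$ has weight~3. This is a weighted
Grassmannian \cite{CR}: it has the same affine cone as $\Gr(2,5)$, its ring is
Gorenstein, and $K_W=\Oh(-9)$. Take general forms $q_1,\dots,q_4$ of weight~2,
and set
\[
Z=\{q_1=q_2=q_3=0\}\subset W,\qquad S=Z\cap\{q_4=0\}.
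\]
Let $X\to Z$ be the double cover $y^2=q_4$, where now $y$ has weight~1.

The only base point of the forms of weight~2 is the coordinate point of
$m_{45}$, and the six variables of weight~2 are orbifold coordinates there. So
the successive sections of $W$ are quasismooth, and so is $X$, which has a point
$\frac13(1,2,2)$ over the base point. Any other point of $X$ with nontrivial
isotropy would lie on $S$ and on the locus $\PP^2\times\PP^1\subset W$ where the
variables of odd weight vanish. Four general $q_i$ have no common zero on this
locus, so there is no such point.

The ring of $X$ is Cohen--Macaulay with an isolated singularity. Hence it is
normal, and equals $R(X,A)$ for $A=\Oh_X(1)$. Its generators have weights
$1^4,2^2,3$, and $K_X=\Oh(-9-1+8)=-2A$. The formula of Ingredient~\ref{ing!rr},
whose proof needs only $-K_X\sim2A$, gives $A^3=7/3$. If $A$ is numerically
$mB$ for a Weil divisor $B$ and some $m\ge1$, then $3B$ is Cartier and
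$63=m^3(3B)^3$, so $m=1$.

It remains to see that $X$ has Picard number~1. We use rational cohomology. The
punctured cone over $\Gr(2,5)$ has $H^1=H^2=0$, so the Gysin sequence gives
$H^2(W)=\Q$. The Lefschetz hyperplane theorem, which holds rationally for
projective orbifolds, shows that $H^2(Z)=H^2(W)$ and that $H^2(X)$ injects into
$H^2(S)$. The covering involution fixes $S$, so it acts trivially on $H^2(X)$.
Therefore $H^2(X)=H^2(Z)=\Q$.

\paragraph{The 36 series are distinct}
Each of the 34 complete intersections has Hilbert series
$\prod(1-t^{d_i})/\prod(1-t^{a_j})$, with no degree $d_i$ equal to a weight
$a_j$. The series therefore determines the degrees and weights. None of the 34
has $h^0(A)=7$, as the section of $\Gr(2,5)$ does. The only one with $h^0(A)=4$
has $A^3=2$, which separates it from the last example. This completes the proof
of Theorem~\ref{thm!main}.

\end{document}
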